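\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\Large\textbf{Exact entanglement entropy in de Sitter space\\[1mm]
with a wall, and the contribution\\[2mm] of supercurvature modes}}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\vspace{1.5cm}
\end{center}

\begin{abstract}
We compute the entanglement entropy of a free scalar field in an open chart of de Sitter space with a bubble wall, keeping the supercurvature modes. The wall profile and the $O(4)$-symmetric geometry are arbitrary, provided that the Euclidean action of the field is positive. For a sphere of any radius on the light cone bounding the chart, we express the entropy through Fredholm determinants built from the reflection amplitude of the wall. At large radius, the coefficient of the logarithm is the usual integral over the continuous spectrum minus $\frac13\sum_jk_j^3$, where $p=ik_j$ are the supercurvature eigenvalues. The new term disproves the conjecture of Maldacena and Pimentel that these modes do not contribute. In pure de Sitter space it changes the massless limit of the coefficient from $1/90$ to $-29/90$. For $m^2\le 2H^2$, an attractive delta-function wall increases the entanglement of every partial wave at large radius, which reverses the trend inferred from the continuous spectrum alone.
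\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

The expansion of de Sitter space carries the short-distance entanglement of the vacuum out to superhorizon scales. A cutoff-independent record of this process is the term in the entanglement entropy of a large sphere that is logarithmic in the radius. Maldacena and Pimentel~\cite{MP} computed its coefficient for a free scalar field by sending the sphere to future infinity, where its two sides become two open charts. They used the Euclidean vacuum mode functions of~\cite{STY}, and multiplied the entropy density by a regularized volume of hyperbolic space. The method has since been applied to $\alpha$-vacua~\cite{alpha}, to the Dirac field~\cite{KST} and to symmetry resolved entropies~\cite{GY}. Albrecht, Kanno and Sasaki~\cite{AKS} applied it to two charts separated by an attractive delta-function wall. Their numerical evaluation showed the entropy falling as the wall becomes strong, and they interpreted this as decoherence of bubble universes.

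This method only counts modes that are normalizable on hyperbolic space. A light scalar field also has a supercurvature mode~\cite{STY}, and an attractive wall can create such a mode or bind it more deeply~\cite{AKS}. It was conjectured in~\cite{MP} that supercurvature modes do not contribute. The question was raised again in~\cite{KST,AKS,GY}, and to our knowledge it has remained open. Other approaches have dealt with subhorizon spheres. These include lattice and perturbative computations~\cite{BKPT}, and the extension of the entropic $a$-theorem of~\cite{CTT} to the static patch~\cite{AT}.

In this paper we keep the sphere at a finite radius, so that no mode is dropped and no volume has to be regularized. We obtain the entropy for every radius and every wall profile with a positive Euclidean action. Its logarithmic coefficient is
\begin{equation}
\boxed{\;c_6=\frac1\pi\int_0^\infty dp\,p^2\,
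\mathcal S\!\left(\sqrt{1+\frac{|\cT(p)|^2}{\sinh^2\pi p}}\,\right)-\frac13\sum_jk_j^3\;}
\label{main}
\end{equation}
where $\cT$ is the amplitude for transmission between the charts, $p=ik_j$ are the supercurvature eigenvalues, and $\mathcal S$ is the oscillator entropy~(\ref{osc}). The first term generalizes the results of~\cite{MP,AKS} to any wall. The second term is missing from both, and it can be much larger than the first.

Section 2 reviews the open chart result and a formula for Gaussian states. In section 3 we introduce the wall, derive the exact entropy and Eq.~(\ref{main}), and apply them to pure de Sitter space and to the delta-function wall. We also treat the logarithmic negativity. Section 4 discusses the consequences and the limits of the calculation. The appendices contain the scattering theory that we use and the estimates that justify the limits. We set $H=1$ and use natural logarithms.

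\section{Entanglement entropy in de Sitter space}

We first recall the definition of the logarithmic coefficient and its evaluation in~\cite{MP}.

\subsection{The open chart result}

Consider a sphere of area $4\pi e^{2u}$. At a fixed proper cutoff $\epsilon$, the coefficient $c_6$ is defined by
\begin{equation}
S(u)=\mathrm{const}\times e^{2u}-c_6\,u+o(u)\,,\qquad u\to\infty\,.
\label{c6def}
\end{equation}
For the conformally coupled massless scalar, the entropy at any radius consists of an area term, a constant, and $-u/90$~\cite{conf}. We use this known result as a reference.

Let $\nu=\sqrt{9/4-m^2}$. The continuous modes of the open charts $R$ and $L$ are labeled by $p>0$ and an angular momentum. Each pair of modes is in a squeezed state $\propto\sum_n\gamma_p^n|n\rangle_R|n\rangle_L$. Its entropy is $S(p)=\mathcal S(\lambda_p)$, where $\lambda_p=(1+|\gamma_p|^2)/(1-|\gamma_p|^2)$ and
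\begin{equation}
\mathcal S(\lambda)=\frac{\lambda+1}{2}\log\frac{\lambda+1}{2}-\frac{\lambda-1}{2}\log\frac{\lambda-1}{2}\,.
\label{osc}
\end{equation}
The value proposed for $c_6$ in~\cite{MP} is
\begin{equation}
c_6^{\rm cont}=\frac1\pi\int_0^\infty dp\,p^2S(p)\,,\qquad
\lambda_p^2=1+\frac{1}{\sinh^2\pi p+\cos^2\pi\nu}\,.
\label{MPresult}
\end{equation}
In the conformal case $\nu=1/2$ one has $S_{\rm conf}(p)=\mathcal S(\coth\pi p)$, with
\begin{equation}
\frac1\pi\int_0^\infty dp\,S_{\rm conf}(p)=\frac16\,,\qquad
\frac1\pi\int_0^\infty dp\,p^2S_{\rm conf}(p)=\frac1{90}\,.
\label{confint}
\end{equation}
For $1/2<\nu<3/2$ there is a supercurvature mode with $k=\nu-1/2$, which Eq.~(\ref{MPresult}) omits.

\subsection{Gaussian states and entanglement entropy}

The oscillator entropy has the representation
\begin{equation}
\mathcal S(\lambda)=\frac12\av{\log\frac{\lambda^2-\tanh^2\pi\beta}{1-\tanh^2\pi\beta}},\qquad
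\av{X}\equiv\int_0^\infty\frac{\pi\,d\beta}{\cosh^2\pi\beta}\,X(\beta)\,.
\label{rep}
\end{equation}
Indeed, both sides vanish at $\lambda=1$, and with $t=\tanh\pi\beta$ both have the derivative $\int_0^1dt\,\lambda/(\lambda^2-t^2)$. Note that $\av{1}=1$ and $\av{\frac14+\beta^2}=\frac13$.

Take a Gaussian state of finitely many Hermitian variables $X_a$ with a nondegenerate c-number commutator, and form the matrix
\begin{equation}
(\mathcal M_\beta)_{ab}=\tfrac12\langle\{X_a,X_b\}\rangle+\tfrac12\tanh\pi\beta\;[X_a,X_b]\,.
\label{Mdef}
\end{equation}
In a canonical basis that diagonalizes the density matrix, its determinant is $\prod_i(\lambda_i^2-\tanh^2\pi\beta)/4$. Two Gaussian states of the same variables therefore have the entropy difference
\begin{equation}
S-S^{(0)}=\frac12\av{\log\frac{\det\mathcal M_\beta}{\det\mathcal M^{(0)}_\beta}}.
\label{diff}
\end{equation}
The ratio does not depend on the basis. We will see that it has a finite continuum limit in each partial wave.

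\section{Effects of a general bubble wall on the entanglement}

\subsection{Setup}

We consider a compact Euclidean background $ds_E^2=a^2(\xi)(d\xi^2+d\rho^2+\sin^2\rho\,d\Omega^2)$ and a free field $\phi$ with mass squared $m^2(\xi)$. We choose the unit of length so that $a\simeq2e^{-\xi}$ as $\xi\to\infty$. De Sitter space has $a=1/\cosh\xi$. The continuation $\rho=\pi/2+ir$ gives the region $C$ between the two open charts,
\begin{equation}
ds_C^2=a^2(\xi)\left(d\xi^2-dr^2+\cosh^2r\,d\Omega^2\right).
\end{equation}
With real spherical harmonics, each partial wave $\Psi=a\cosh r\int d\Omega\,Y_{\ell m}\phi$ is a canonically normalized two-dimensional field obeying
\begin{equation}
\left[\partial_r^2+\frac{\ell(\ell+1)}{\cosh^2r}+h\right]\Psi=0\,,\qquad
h=-\partial_\xi^2+U\,,\qquad U=a^2m^2+\frac{a''}{a}-1\,.
\label{eom}
\end{equation}
The conformally coupled massless field has $U=0$. The model of~\cite{AKS} has
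\begin{equation}
U=\frac{m^2-2}{\cosh^2\xi}-\Lambda\,\delta(\xi)\,.
\label{Udelta}
\end{equation}

We make two assumptions.
\begin{itemize}
\item[(i)] $U$ is a bounded real function plus finitely many delta functions. It behaves as $4\mu^2e^{-2\xi}+O(e^{-4\xi})$ for $\xi\to\infty$ and as $O(e^{2\xi})$ for $\xi\to-\infty$. This decay holds whenever the background is smooth at its poles. In de Sitter space, $\mu^2=m^2-2$.
\item[(ii)] The Euclidean action of $\phi$ is positive. On the harmonics of $S^3$ its kernel is $h+n^2$ with $n=1,2,\dots$, so this means that the eigenvalues $-k_j^2$ of $h$ have $0<k_j<1$.
\end{itemize}
The bound states of $h$ are the supercurvature modes. Thick walls, gravitating walls and unequal vacua on the two sides are all allowed.

The chart $R$ is the interior of the future light cone of the pole $\xi=\infty$. This cone is reached by sending $r+\xi\to\infty$ at fixed $y=r-\xi$, and its cross section at $y$ has area $4\pi e^{2y}$. We take the entangling surface to be the cross section $y=u$. The causal diamond inside it grows to fill $R$ as $u\to\infty$. In pure de Sitter space, this sphere is related by an isometry to a sphere of the same area in the flat slicing, so $S(u)$ is exactly the quantity defined in~\cite{MP}.

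The segment $y<u$ of the cone is a characteristic initial surface for the diamond. A field smeared inside the diamond equals the Klein--Gordon product of $\phi$ with a classical solution, whose partial waves on the cone vanish at the tip and near $y=u$. After an integration by parts, this product involves only
\begin{equation}
j(y)=\partial_y\Psi\,,\qquad y<u\,.
\end{equation}
These operators thus generate the observables of the diamond. Their commutator does not depend on $U$, so that different potentials define different states of the same variables. Entropy differences on null surfaces have been used in this way in~\cite{BCFM,CTT}.

\subsection{Mode functions and the Euclidean vacuum}

\subsubsection{Modes in the region $C$}

Let $\chi_p$ solve $h\chi_p=p^2\chi_p$ with $\chi_p\simeq e^{ip\xi}$ as $\xi\to\infty$. The reflection and transmission amplitudes are defined by $\chi_{-p}+\cR(p)\chi_p\simeq\cT(p)e^{-ip\xi}$ as $\xi\to-\infty$, and satisfy $|\cR|^2+|\cT|^2=1$. We write the normalized bound states as $d_j\chi_{ik_j}$. The spectral decomposition of $h$ gives
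\begin{align}
\langle\Psi(r,\xi)\Psi(r',\xi')\rangle
&=\int_{-\infty}^\infty\frac{dp}{2\pi}\,W_\ell(p;r,r')\,\chi_p(\xi)\left[\chi_{-p}(\xi')+\cR(p)\chi_p(\xi')\right]\nonumber\\
&\quad+\sum_jd_j^2\,W_\ell(ik_j;r,r')\,\chi_{ik_j}(\xi)\chi_{ik_j}(\xi')\,,
\label{spectral}
\end{align}
where $W_\ell$ is the two-point function of the oscillator obtained by putting $h=p^2$ in Eq.~(\ref{eom}).

For $\ell=0$, the Euclidean vacuum is given by the Dirichlet Green function of $-\partial_\rho^2+p^2$ on $0<\rho<\pi$. Its continuation is
\begin{equation}
W_0=\frac{\sinh p(\frac\pi2-ir)\,\sinh p(\frac\pi2+ir')}{p\sinh\pi p}\,.
\end{equation}
The operator $\partial_r-\ell\tanh r$ maps solutions with angular momentum $\ell-1$ to solutions with angular momentum $\ell$. It preserves regularity at the Euclidean pole and multiplies the Wronskian by $p^2+\ell^2$. Hence
\begin{equation}
W_\ell=\frac{(\partial_r-\ell\tanh r)(\partial_{r'}-\ell\tanh r')}{p^2+\ell^2}\,W_{\ell-1}\,,
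\end{equation}
and at large $r$ and $r'$,
\begin{equation}
W_\ell\simeq\frac{1}{4p\sinh\pi p}\left[e^{\pi p-ip(r-r')}-e^{-ip(r+r')}\prod_{n=1}^\ell\frac{n+ip}{n-ip}\right]+(p\to-p)\,.
\label{Wlate}
\end{equation}

\subsubsection{The vacuum on the light cone}

Near the cone we insert Eq.~(\ref{Wlate}) and $\chi_p\simeq e^{ip\xi}$ into Eq.~(\ref{spectral}). Each term then depends on the first point through either $r-\xi$ or $r+\xi$, and likewise for the second point. Only the terms that depend on $y$ and $y'$ survive the derivative $\partial_y\partial_{y'}$. Writing $p=is$ in the reflected term, we find
\begin{align}
\langle j(y)j(y')\rangle&=\int_{-\infty}^\infty\frac{dp}{2\pi}\,\frac p4\,(\coth\pi p+1)\,e^{-ip(y-y')}\nonumber\\
&\quad+\int_{\re s=c}\frac{ds}{2\pi i}\,\frac{\Gamma(1+s)^2}{4\pi}\,
\frac{\Gamma(\ell+1-s)}{\Gamma(\ell+1+s)}\,\cR(is)\,e^{s(y+y')}\,.
\label{jj}
\end{align}
Here and below, $c$ is a fixed number with $3/4<c<1$ and $c>k_j$ for all $j$. The function $\cR(is)$ has a pole of residue $d_j^2$ at $s=k_j$ (Appendix~\ref{app:a}). Moving the contour from $\re s=0$ to $\re s=c$ has therefore absorbed the bound state sum exactly.

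The first line of Eq.~(\ref{jj}) is the conformal vacuum, and it contains the whole commutator. Correlators written in terms of a reflection amplitude are familiar from open inflation~\cite{open}.

\subsection{Reduced density matrix}

\subsubsection{The continuous spectrum}

On the complete cone we can expand $j$ in oscillators $b_p$ of frequency $p>0$. Apart from delta functions, the continuous part of Eq.~(\ref{jj}) gives $1+2\langle b_p^\dagger b_p\rangle=\coth\pi p$ and $2|\langle b_pb_p\rangle|=|\cR|/\sinh\pi p$. The difference of their squares is $\lambda_p^2$, so that
\begin{equation}
\lambda_p^2=1+\frac{|\cT(p)|^2}{\sinh^2\pi p}\,,\qquad
|\gamma_p|=\frac{|\cT(p)|}{\sinh\pi p+\sqrt{\sinh^2\pi p+|\cT(p)|^2}}\,.
\label{lambdap}
\end{equation}
From now on $S(p)=\mathcal S(\lambda_p)$ with this $\lambda_p$. A relation of the same form, with a constant transmission amplitude, is known for a defect in an oscillator chain~\cite{PE}.

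\subsubsection{A sphere of finite radius}

We now keep all the modes, and smear $j$ with smooth functions $g$ of compact support in $y<u$. Let $\hat g(s)=\int dy\,g(y)e^{sy}$. For the conformal vacuum, the quadratic form~(\ref{Mdef}) is
\begin{equation}
\mathcal M^{(0)}_\beta[g]=\int\frac{dp}{2\pi}\,\frac p4\,(\coth\pi p+\tanh\pi\beta)\,|\hat g(ip)|^2
=\int\frac{dp}{2\pi}\,|B(ip)\hat g(ip)|^2\,,
\end{equation}
where
\begin{equation}
B(s)=\frac{\Gamma(1+s)}{2\sqrt{\cosh\pi\beta}\;\Gamma(\frac12+s+i\beta)}\,.
\end{equation}
In the half plane $\re s\ge0$, the function $B$ is analytic, has no zeros, and has modulus comparable to $(1+|s|)^{1/2}$. By the Paley--Wiener theorem, $\hat\eta=B\hat g$ defines a function $\eta$ that is again supported in $y\le u$, and these functions are dense in $L^2(-\infty,u)$. In terms of $\eta$, the form $\mathcal M_\beta^{(0)}$ is the identity.

The second line of Eq.~(\ref{jj}) is divided by $B(s)B(s^*)^*$ under this change of variable. Thus $\mathcal M_\beta$ becomes $1+F_\ell$, where $F_\ell$ has the kernel
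\begin{equation}
F_\ell(y+y')=\int_{\re s=c}\frac{ds}{2\pi i}\,\sigma_\ell(s)\,e^{s(y+y')}\,,\qquad
\sigma_\ell(s)=\frac{\Gamma(\ell+1-s)}{\Gamma(\ell+1+s)}\,\sigma_\infty(s)\,,
\label{kernel}
\end{equation}
with
\begin{equation}
\sigma_\infty(s)=\frac{\cosh\pi\beta}{\pi}\,\Gamma(\tfrac12+s+i\beta)\,\Gamma(\tfrac12+s-i\beta)\,\cR(is)\,.
\end{equation}
Since $\sigma_\ell$ decays exponentially along the contour, $F_\ell$ is an absolutely convergent integral of rank one operators on $L^2(-\infty,u)$. It is therefore of trace class.

Apply Eq.~(\ref{diff}) to an increasing sequence of finite sets of test functions with dense span. Whatever the sequence, the entropy of a partial wave minus its conformal value converges to
\begin{equation}
\boxed{\;\Delta S_\ell(u)=\tfrac12\av{\log\tau_\ell(u)}\,,\qquad
\tau_\ell(u)=\det(1+F_\ell)_{L^2(-\infty,u)}\;}
\label{exact}
\end{equation}
Appendix~\ref{app:c} shows that this limit, and the limits taken below, commute with the average over $\beta$.

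\subsection{Entanglement entropy}

\subsubsection{A single partial wave}

The determinant in Eq.~(\ref{exact}) is the one that solves the inverse scattering problem on a line. As explained in Appendix~\ref{app:b}, $\tau_\ell$ is positive, and
\begin{equation}
V_\ell(u)=-2w_\ell'(u)\,,\qquad w_\ell=\partial_u\log\tau_\ell\,,
\end{equation}
is a rapidly decaying Schr\"odinger potential. It has the reflection amplitude $\sigma_\ell(-ip)$ and the same bound state energies $-k_j^2$ as $h$. We define $\tau_\infty$ and $V_\infty$ from $\sigma_\infty$ in the same way.

The reflection probability of this auxiliary potential does not depend on $\ell$:
\begin{equation}
|\sigma_\ell(ip)|^2=\frac{\cosh^2\pi\beta\;|\cR(p)|^2}{\cosh^2\pi\beta+\sinh^2\pi p}\,.
\label{modsigma}
\end{equation}
Using Eqs.~(\ref{lambdap}) and (\ref{rep}), we have
\begin{equation}
E(p)\equiv-\log\left(1-|\sigma_\ell(ip)|^2\right)=\log\frac{\coth^2\pi p-\tanh^2\pi\beta}{\lambda_p^2-\tanh^2\pi\beta}\,,
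\end{equation}
and hence
\begin{equation}
\tfrac12\av{E(p)}=S_{\rm conf}(p)-S(p)\,.
\label{Eav}
\end{equation}
The first two trace formulas of Zakharov and Faddeev~\cite{ZF} state, for $\ell=0,1,\dots,\infty$, that
\begin{align}
\int_{-\infty}^\infty du\,V_\ell&=-4\sum_jk_j+\frac2\pi\int_0^\infty dp\,E(p)\,,\label{tr1}\\
\int_{-\infty}^\infty du\,V_\ell^2&=\frac{16}3\sum_jk_j^3+\frac8\pi\int_0^\infty dp\,p^2E(p)\equiv I\,.\label{tr2}
\end{align}
Since $w_\ell(\infty)=-\frac12\int V_\ell$, Eqs.~(\ref{tr1}), (\ref{Eav}) and (\ref{confint}) give
\begin{equation}
\lim_{u\to\infty}\partial_u\Delta S_\ell=v-\frac16\,,\qquad
v=\frac1\pi\int_0^\infty dp\,S(p)+\sum_jk_j\,.
\label{rate}
\end{equation}
The entropy of a conformal partial wave grows as $u/6$, as for any $c=1$ theory on a half line. Thus $v$ is the entropy gained by each partial wave per e-fold of radius.

Each supercurvature mode adds $k_j$ to this rate. The reason is visible in Eq.~(\ref{eom}): at late times such a mode is an inverted oscillator whose amplitude grows as $e^{k_jr}$. Unstable modes are known to produce entanglement at a rate set by their growth exponents~\cite{BHY}.

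\subsubsection{The sum over partial waves}

For large $\ell$ at fixed $u$, the pole of $\cR(is)$ at $s=1$ dominates, and Appendix~\ref{app:c} gives
\begin{equation}
\Delta S_\ell=-\frac{\mu^2e^{2u}}{12\,\ell(\ell+1)}+O(\ell^{-3})\,.
\label{UV}
\end{equation}
This holds locally uniformly in $u$ and may be differentiated once. A proper cutoff $\epsilon$ on the sphere corresponds to $\ell<N=e^u/\epsilon$. The only divergence of the sum is then the area term $\frac16\mu^2e^{2u}\log\epsilon$. We subtract it and define
\begin{equation}
\Delta S(u)=\lim_{N\to\infty}\left[\sum_{\ell<N}(2\ell+1)\Delta S_\ell+\frac{\mu^2}{6}e^{2u}(\log N-u)\right].
\label{total}
\end{equation}
Rescaling $\epsilon$ changes only the area term and has no effect on $c_6$.

Two known results check the normalization. First, the divergence is $\mu^2A\log\epsilon/24\pi$, where $A$ is the area, in agreement with~\cite{HW}. Second, adding a constant $G_0$ to $\langle\phi\phi\rangle$ adds $4\pi G_0e^{y+y'}/|B(1)|^2$ to $F_0$. To first order this changes the entropy by $\frac{4\pi^2}{3}G_0e^{2u}$. A massless field with an infrared cutoff length $L_{\rm IR}$ has $G_0\simeq\log L_{\rm IR}/4\pi^2$, and we recover the term $\frac13e^{2u}\log L_{\rm IR}$ found for small spheres in~\cite{BKPT}.

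To perform the sum, we use the relation between neighboring partial waves,
\begin{equation}
\sigma_n(s)=\frac{n-s}{n+s}\,\sigma_{n-1}(s)\,,\qquad n=1,2,\dots
\label{shift}
\end{equation}
This is a Darboux transformation, familiar from the Korteweg--de Vries equation~\cite{WE}. We show in Appendix~\ref{app:b} that $e^{nu}\tau_n/\tau_{n-1}$ is the Jost solution of $V_{n-1}$ at energy $-n^2$. Therefore $f_n=w_n-w_{n-1}$ obeys the Riccati equation
\begin{equation}
f_n'+2nf_n+f_n^2=V_{n-1}\,.
\label{riccati}
\end{equation}
Substituting $V_{n-1}=-2w_{n-1}'$ and integrating from $-\infty$, where $\tau_\ell\to1$, we get
\begin{equation}
w_n+w_{n-1}+2n\log\frac{\tau_n}{\tau_{n-1}}=-\int_{-\infty}^udu'f_n^2\,.
\end{equation}
We multiply by $n$ and sum over $1\le n\le N$. Both terms on the left then produce the degeneracy $2\ell+1$:
\begin{equation}
(\partial_u-2)\sum_{\ell<N}(2\ell+1)\log\tau_\ell+Nw_N+2N^2\log\tau_N=-\sum_{n=1}^Nn\int_{-\infty}^udu'f_n^2\,.
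\end{equation}
Now take half of the $\beta$ average and let $N\to\infty$. By Eq.~(\ref{UV}), the boundary terms tend to $-\mu^2e^{2u}/6$. This is precisely what $\partial_u-2$ gives when it acts on the subtraction in Eq.~(\ref{total}). We arrive at the exact identity
\begin{equation}
\boxed{\;(2-\partial_u)\Delta S=\tfrac12\av{G(u)}\,,\qquad
G(u)=\sum_{n=1}^\infty n\int_{-\infty}^udu'\,f_n(u')^2\;}
\label{identity}
\end{equation}
Since $G$ is nondecreasing, $(\partial_u^2-2\partial_u)\Delta S\le0$. This is the inequality derived from strong subadditivity for general theories in flat space~\cite{CTT} and in the static patch~\cite{AT}. For the free field, Eq.~(\ref{identity}) evaluates its left side as a sum of squares, at every radius and with any wall.

\subsubsection{The logarithmic coefficient}

We now show that
\begin{equation}
\lim_{u\to\infty}\frac{G(u)}{u}=\frac I4\,.
\label{Glimit}
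\end{equation}

\noindent$\bullet$ Upper bound. Integrating Eq.~(\ref{riccati}) over the whole line and using Eqs.~(\ref{tr1}) and (\ref{Jinf}), we find
\begin{equation}
\int_{-\infty}^\infty du\,f_n^2=\sum_j\left[2n\log\frac{n+k_j}{n-k_j}-4k_j\right]+\frac2\pi\int_0^\infty dp\,\frac{p^2E(p)}{p^2+n^2}\,.
\label{fnorm}
\end{equation}
Hence $4n^2\int f_n^2$ tends to $I$ as $n\to\infty$, and never exceeds $I/(1-c^2)$. By Eq.~(\ref{small}), there is a number $b(\beta)\ge1$ such that $|f_n(u)|\le Cn^{-1}(be^u/n)^{2c}$ for $n\ge be^u$. For $u\ge0$, these values of $n$ contribute a bounded amount to $G$. The remaining ones contribute at most
\begin{equation}
\sum_{n<be^u}n\int_{-\infty}^\infty du'f_n^2=\frac I4\,u+o(u)\,.
\end{equation}

\noindent$\bullet$ Lower bound. We have $n^{2s}\sigma_{n-1}\to\sigma_\infty$, and Eq.~(\ref{shift}) gives $n^{2s+1}(\sigma_n-\sigma_{n-1})\to-2s\sigma_\infty$. In the determinant, a factor $n^{2s}$ shifts $u$ by $\log n$, and a variation $2s\sigma$ of $\sigma$ acts as $\partial_u$. It follows (Appendix~\ref{app:c}) that for every $x$,
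\begin{equation}
\lim_{n\to\infty}2nf_n(x+\log n)=-2\partial_x^2\log\tau_\infty(x)=V_\infty(x)\,.
\label{pointwise}
\end{equation}
Fix $x_0$, and keep in $G$ only the terms with $n\le e^{u-x_0}$ and the range $u'<x_0+\log n$. Fatou's lemma gives
\begin{equation}
\liminf_{u\to\infty}\frac{G(u)}u\ge\frac14\int_{-\infty}^{x_0}dx\,V_\infty^2\,.
\end{equation}
Letting $x_0\to\infty$ and using Eq.~(\ref{tr2}) completes the proof of Eq.~(\ref{Glimit}).

\medskip
The solution of Eq.~(\ref{identity}) is then
\begin{equation}
\Delta S=A_0e^{2u}+\frac12\int_u^\infty du'\,e^{2(u-u')}\av{G(u')}
=A_0e^{2u}+\frac{\av{I}}{16}\,u+o(u)\,,
\end{equation}
with a constant $A_0$. Adding the conformal entropy establishes the form~(\ref{c6def}), with $c_6=\frac1{90}-\frac1{16}\av{I}$. Inserting Eqs.~(\ref{tr2}), (\ref{Eav}) and (\ref{confint}), we obtain
\begin{equation}
c_6=\frac1\pi\int_0^\infty dp\,p^2S(p)-\frac13\sum_jk_j^3\,,
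\label{c6}
\end{equation}
which is Eq.~(\ref{main}).

The regularized volume prescription thus gives the correct coefficient if and only if there is no supercurvature mode. We also see that $c_6\le1/90$ for every wall, with equality only if there is neither reflection nor a bound state. A single mode with $k^3>1/30$ outweighs the entire continuous spectrum and makes $c_6$ negative.

\subsection{De Sitter space with and without a delta-function wall}

For the potential~(\ref{Udelta}), Appendix~\ref{app:a} gives
\begin{equation}
\frac1{|\cT|^2}=1+\frac{(\Lambda Q_p-\cos\pi\nu)^2}{\sinh^2\pi p}\,,\qquad
Q_p=\frac\pi2\left|P^{ip}_{\nu-\frac12}(0)\right|^2,
\label{Tdelta}
\end{equation}
where $P$ is the associated Legendre function on the cut. In the continuous spectrum~(\ref{MPresult}), the wall simply replaces $\cos\pi\nu$ by $\cos\pi\nu-\Lambda Q_p$.

\subsubsection{No wall}

For $\Lambda=0$, Eq.~(\ref{c6}) confirms the result of~\cite{MP} when $m^2\ge2$. For $0<m^2<2$ it gives instead
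\begin{equation}
c_6=c_6^{\rm cont}-\frac13\left(\nu-\frac12\right)^3,\qquad
\lim_{m\to0}c_6=\frac1{90}-\frac13=-\frac{29}{90}\,.
\end{equation}
The equality of the massless and conformal values found in~\cite{MP} is therefore a consequence of omitting the supercurvature mode.

The integral over $p$ can be done with
\begin{equation}
\frac1\pi\int_0^\infty dp\,p^2\log\left(1+\frac{\sin^2\pi\alpha}{\sinh^2\pi p}\right)=\frac{\alpha^2(1-\alpha)^2}{6}\,.
\label{Jint}
\end{equation}
For $0\le\alpha\le1$, expanding in $e^{-2\pi p}$ turns the left side into $\sum_{n\ge1}(1-\cos2\pi n\alpha)/(2\pi^4n^4)$, which is the Fourier series of the right side. The formula extends to $0<\re\alpha<1$ by analyticity.

By Eq.~(\ref{rep}), $c_6^{\rm cont}$ is half the averaged difference of two such integrals. The first has $\alpha=\frac12+i\beta_\nu$, where $\cosh^2\pi\beta_\nu=\cosh^2\pi\beta+\cos^2\pi\nu$. The second has $\alpha=\frac12-\nu$ for $m^2\ge2$, and $\alpha=k=\nu-\frac12$ for $m^2<2$. Since $k^2(1-k)^2+4k^3=k^2(1+k)^2=(m^2-2)^2$, the two mass ranges combine into one formula,
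\begin{equation}
c_6=\frac1{12}\av{\left(\tfrac14+\beta_\nu^2\right)^2}-\frac{(m^2-2)^2}{12}\,,\qquad m^2>0\,.
\label{dS}
\end{equation}
This provides a further check. The Euclidean vacuum is analytic in $m^2$ at $m^2=2$, whereas $c_6^{\rm cont}$ contains the term $\frac16|\nu-\frac12|^3$. The supercurvature contribution removes this nonanalyticity exactly.

\subsubsection{An attractive wall}

For $m^2>0$ there is at most one supercurvature mode. Its eigenvalue increases with $\Lambda$ and is determined by
\begin{equation}
\Lambda=4\,\frac{\Gamma(\frac34+\frac{k+\nu}2)\,\Gamma(\frac34+\frac{k-\nu}2)}{\Gamma(\frac14+\frac{k+\nu}2)\,\Gamma(\frac14+\frac{k-\nu}2)}\,.
\label{kLambda}
\end{equation}
At $\nu=1/2$ this is the relation $k=\Lambda/2$ of~\cite{AKS}. The Euclidean action is positive only for $\Lambda<\Lambda_c$, where $\Lambda_c$ is the value of Eq.~(\ref{kLambda}) at $k=1$. It falls from $2$ at $\nu=1/2$ to $0$ at $\nu=3/2$. The limit $\Lambda\to+\infty$, in which the entropy of~\cite{AKS} vanishes, lies outside this range for every mass.

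To find the effect of the wall inside the range, we apply the trace formula~(\ref{tr1}) to $U$ itself, with $E$ replaced by $-\log|\cT|^2$. Eliminating $\sum_jk_j$ from Eq.~(\ref{rate}) gives, for any wall,
\begin{equation}
v=-\frac14\int d\xi\,U+\frac1{2\pi}\int_0^\infty dp\,\av{\log\left(\frac1{|\cT|^2}+\frac{\cosh^2\pi\beta}{\sinh^2\pi p}\right)}.
\end{equation}
For the potential~(\ref{Udelta}), the first term is $\Lambda/4$ plus a constant. If $0<m^2\le2$, then $\cos\pi\nu\le0$, and Eq.~(\ref{Tdelta}) shows that the second term also increases with $\Lambda\ge0$. Therefore
\begin{equation}
v(\Lambda_2)-v(\Lambda_1)\ge\frac{\Lambda_2-\Lambda_1}{4}\,,\qquad0\le\Lambda_1<\Lambda_2<\Lambda_c\,.
\label{increase}
\end{equation}
At large radius, a stronger wall gives more entanglement in every partial wave. The continuous modes do lose entanglement, as found in~\cite{AKS}, but the supercurvature mode gains more.

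Both terms of $c_6$ decrease with $\Lambda$ in this range, and $c_6$ falls below $-29/90$ as $\Lambda\to\Lambda_c$. There is no conflict with Eq.~(\ref{increase}). The coefficient $c_6$ enters a subleading term of the entropy with a minus sign, and it is not itself an amount of entanglement.

\subsubsection{A repulsive wall}

If $m^2\ge2$ and $\Lambda<0$, then $U\ge0$, so the action is positive and there is no supercurvature mode. Since $\cos\pi\nu\ge0$, Eq.~(\ref{Tdelta}) shows that $S(p)$, $v$ and $c_6$ all decrease monotonically to zero as $|\Lambda|$ grows. Using $\mathcal S\simeq-\frac14(\lambda^2-1)\log(\lambda^2-1)$ near $\lambda=1$, we find
\begin{equation}
c_6\simeq\frac{\log|\Lambda|}{2\pi\Lambda^2}\int_0^\infty\frac{p^2dp}{Q_p^2}\,,\qquad\Lambda\to-\infty\,.
\end{equation}
For $\nu=1/2$ we have $Q_p=\sinh(\pi p)/(2p)$, and this becomes $\log|\Lambda|/(15\pi^2\Lambda^2)$.

\subsection{Logarithmic negativity}

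The logarithmic negativity of a two-mode squeezed state is
\begin{equation}
\log\frac{1+|\gamma|}{1-|\gamma|}=\operatorname{arccosh}\lambda
=\frac12\int_0^\infty\frac{2\,d\beta}{\cosh\pi\beta}\,\log\frac{\lambda^2-\tanh^2\pi\beta}{1-\tanh^2\pi\beta}\,,
\end{equation}
as one checks by differentiating in $\lambda$. This is Eq.~(\ref{rep}) with a different weight, which is again positive, normalized and exponentially decaying. These are the only properties used in deriving Eqs.~(\ref{exact}), (\ref{identity}) and the large $u$ limit, apart from the value of $\av{\frac14+\beta^2}$, which fixes the subtracted area term.

The same results therefore hold for the negativity across the sphere. In particular it obeys the inequality stated below Eq.~(\ref{identity}), for which strong subadditivity is not available in this case. Its logarithmic coefficient is
\begin{equation}
c_6^{L\mathcal N}=\frac1\pi\int_0^\infty dp\,p^2\operatorname{arcsinh}\frac{|\cT(p)|}{\sinh\pi p}-\frac13\sum_jk_j^3\,.
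\end{equation}
Here we used the conformal value $1/24$, which is the known coefficient for the R\'enyi entropy of index $1/2$~\cite{conf}. The supercurvature term is the same as for the entropy.

\section{Summary and discussion}

We have obtained the entanglement entropy of a free scalar field for spheres of any radius on the boundary of an open chart, with an arbitrary wall and with all modes included. Each partial wave is described by the determinant~(\ref{exact}), and their sum obeys the identity~(\ref{identity}). A supercurvature mode $p=ik$ adds $k$ per e-fold to the entropy of every partial wave, and adds $-k^3/3$ to the logarithmic coefficient. The cubic term resembles the change of central charge between the two boundary conditions of a scalar in three-dimensional anti-de Sitter space~\cite{GM}.

The argument of~\cite{MP} for omitting these modes was that their $SO(1,3)$ Casimir differs from that of all other modes. A sphere of finite radius breaks this symmetry, and the supercurvature mode has support on both sides of it. The entanglement produced in this way keeps growing as the sphere approaches future infinity.

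For bubble universes, our results confirm the disentangling effect proposed in~\cite{AKS} when the wall is strongly repulsive. They also show that strong reflection is not sufficient. Since $v\ge\sum_jk_j$, a wall that binds a supercurvature mode produces entanglement at a finite rate however opaque it is.

The calculation has two main limitations. First, it requires $k_j<1$. It covers the massless field only as a limit of $c_6$, and it does not cover fluctuations of the tunneling field itself, whose negative mode needs a separate treatment. Second, as in the definition of $c_6$ in~\cite{MP}, we have computed the entanglement between the inside and the outside of a sphere. At finite radius the outside contains a part of $C$ as well as $L$. We have not determined how much entanglement can be distilled from bounded regions of $R$ and $L$ alone.

\appendix

\section{Reflection amplitude and supercurvature modes}
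\label{app:a}

Let $\chi^L$ be the solution of $h\chi=-s^2\chi$ that behaves as $e^{s\xi}$ for $\xi\to-\infty$. In terms of Wronskians,
\begin{equation}
\cR(is)=-\frac{\mathrm W[\chi^L,\chi_{-is}]}{\mathrm W[\chi^L,\chi_{is}]}\,.
\end{equation}
Under assumption (i), the Volterra series for $\chi^L$ and $\chi_{is}$ are analytic for $\re s>-1$. If the leading tail of $U$ is integrated explicitly, the series for $\chi_{-is}$ continues to $\re s<2$, with
\begin{equation}
\chi_{-is}=e^{s\xi}\left[1+\frac{\mu^2}{1-s}\,e^{-2\xi}+O(e^{-4\xi})\right].
\end{equation}
Its only pole there is at $s=1$, with residue $-\mu^2\chi_i$. The same series show that $\cR(is)$ is bounded at large $|\operatorname{Im}s|$ in the strip $-\frac12\le\re s\le\frac32$.

The zeros of the denominator with $\re s>0$ are the bound states, where $\cR(is)$ has the standard residue $d_j^2$~\cite{IST}. There are no poles on $\re s=0$, because $|\cR|\le1$ there. Hence, for some $\delta>0$, the only singularities of $\cR(is)$ in $-\delta<\re s\le\frac32$ are
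\begin{equation}
\cR(is)\simeq\frac{d_j^2}{s-k_j}\,,\qquad\cR(is)\simeq\frac{\mu^2}{s-1}\,.
\label{poles}
\end{equation}
We also use the standard fact that $-1\le\cR(0)<1$.

For the potential~(\ref{Udelta}), we have $\chi_p=\Gamma(1-ip)P^{ip}_{\nu-1/2}(\tanh\xi)$ when $\xi>0$. At $\xi=0^+$, with $p=is$,
\begin{equation}
\chi_p=\frac{2^{-s}\sqrt\pi\,\Gamma(1+s)}{\Gamma(\frac34+\frac{s+\nu}2)\Gamma(\frac34+\frac{s-\nu}2)}\,,\qquad
\chi_p'=-\frac{2^{1-s}\sqrt\pi\,\Gamma(1+s)}{\Gamma(\frac14+\frac{s+\nu}2)\Gamma(\frac14+\frac{s-\nu}2)}\,.
\end{equation}
For real $p$, these give $|\chi_p|^2=2pQ_p/\sinh\pi p$ and $\chi_p^*\chi_p'=ip-p\cos\pi\nu/\sinh\pi p$. We match $\chi_{-p}+\cR\chi_p$ to $\cT\chi_p(-\xi)$, requiring that the derivative jump by $-\Lambda$ times the value. The result is
\begin{equation}
\frac{\cR}{\cT}=\frac{i}{2p}\left[2\re(\chi_p^*\chi_p')+\Lambda|\chi_p|^2\right]
=i\,\frac{\Lambda Q_p-\cos\pi\nu}{\sinh\pi p}\,,
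\end{equation}
which proves Eq.~(\ref{Tdelta}).

Even bound states satisfy $2\chi_{ik}'+\Lambda\chi_{ik}=0$, which is Eq.~(\ref{kLambda}). Odd ones require $\chi_{ik}(0)=0$, which has no solution with $k>0$ when $m^2>0$. Since even and odd levels alternate, there is at most one bound state.

\section{Inverse scattering formulas}
\label{app:b}

We use the following special case of the Faddeev--Marchenko theorem~\cite{IST}, in the determinant form of~\cite{Dyson}. Suppose that $\sigma(s)$ is meromorphic in $-\delta<\re s\le c$, real on the real axis, and exponentially small at large $|\operatorname{Im}s|$. Suppose that its only poles are simple ones at $0<k_j<c$, with positive residues. Finally, suppose that $\sigma(0)\ne1$ and that $1-|\sigma(ip)|^2\ge Cp^2/(1+p^2)$ for some $C>0$. Define $F$ and $\tau$ as in Eqs.~(\ref{kernel}) and (\ref{exact}).

Then $1+F$ is positive, and $V=-2\partial_u^2\log\tau$ is a smooth, rapidly decaying potential. Its reflection amplitude from the left is $\sigma(-ip)$, and its eigenvalues are $-k_j^2$. For $n>c$, its Jost solution at energy $-n^2$ is $e^{nu}J(u,n)$, where
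\begin{gather}
J(u,n)=1+\int_{-\infty}^udy\,K(u,y)\,e^{n(y-u)}\,,\\
K(u,y)+F(u+y)+\int_{-\infty}^udy'\,K(u,y')F(y'+y)=0\,.
\label{GLM}
\end{gather}
As $u\to\infty$, $\partial_uJ$ vanishes and $J$ tends to the inverse transmission amplitude,
\begin{equation}
\log J(\infty,n)=-\sum_j\log\frac{n+k_j}{n-k_j}+\frac n\pi\int_0^\infty dp\,\frac{E(p)}{p^2+n^2}\,.
\label{Jinf}
\end{equation}

The hypotheses hold for every $\sigma_\ell$, including $\ell=\infty$. The factors multiplying $\cR(is)$ are positive for $0\le s<1$ and their product is one at $s=0$. The residues are therefore positive by Eq.~(\ref{poles}), and $\sigma_\ell(0)=\cR(0)$. The lower bound follows from Eq.~(\ref{modsigma}).

It remains to show that $\tau_n/\tau_{n-1}$ equals the function $J(u,n)$ of $\sigma=\sigma_{n-1}$. Doing the $y$ integrals in the Fredholm series gives
\begin{equation}
\tau=\sum_{q=0}^\infty\frac1{q!}\int\prod_{i=1}^q\left[\frac{ds_i}{2\pi i}\,\sigma(s_i)e^{2s_iu}\right]\det_{1\le i,j\le q}\frac1{s_i+s_j}\,.
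\label{series}
\end{equation}
This is $\det(1+M)$ for the kernel $M(s,s')=\sigma(s)e^{(s+s')u}/(s+s')$ on the contour. If we write $K(u,y)=\int\frac{ds}{2\pi i}\hat K(s)e^{sy}$, Eq.~(\ref{GLM}) is solved by $\hat K=-(1+M)^{-1}\sigma e^{su}$.

In each term of Eq.~(\ref{series}), multiplying $\sigma$ by $(n-s)/(n+s)$ is equivalent to the replacement
\begin{equation}
\frac1{s+s'}\;\to\;\frac{n-s}{(s+s')(n+s')}=\frac1{s+s'}-\frac1{n+s'}\,.
\end{equation}
This changes $M$ by an operator of rank one. Hence
\begin{equation}
\frac{\tau_n}{\tau_{n-1}}=1+\int\frac{ds}{2\pi i}\,\frac{\hat K(s)e^{su}}{n+s}=J(u,n)\,.
\end{equation}

\section{Estimates}
\label{app:c}

We write $X\lesssim Y$ if $|X|\le C(1+\beta)^DY$, with constants $C$ and $D$ independent of $\ell$, $u$ and $\beta$. The weight in $\beta$ decays exponentially, so such bounds suffice for dominated convergence. Since $E\le\log(1+\cosh^2\pi\beta/\sinh^2\pi p)$, we have $I\lesssim1$ and $\int V_\ell\lesssim1$.

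\medskip\noindent$\bullet$ Small kernels. Hadamard's inequality bounds the determinant in Eq.~(\ref{series}) by $q^{q/2}(2c)^{-q}$. Thus $\tau$ and $\partial_u\tau$ are entire functionals of $\sigma e^{2su}$ in the norm $\|X\|=\int_{\re s=c}|ds|\,(1+|s|)|X(s)|$. For $s=c+ip$, Stirling's formula and the beta integral give
\begin{gather}
|\sigma_\infty(s)|\le C(1+\beta+|p|)^{2c}e^{-\pi\max(|p|-\beta,0)}\,,\nonumber\\
\left|\frac{\Gamma(n-s)}{\Gamma(n+s)}\right|\le\frac{\Gamma(n-c)}{\Gamma(n+c)}\le Cn^{-2c}\,.
\label{stirling}
\end{gather}
For a small fixed $\delta_0$, we can therefore choose $1\le b\lesssim1$ such that
\begin{equation}
\|(1+|s|)\sigma_{n-1}e^{2su}\|\le\delta_0z\,,\qquad z=(be^u/n)^{2c}\,.
\end{equation}
Also $|\sigma_n-\sigma_{n-1}|\le2|s\,\sigma_{n-1}|/n$. For $z\le1$, the series then gives
\begin{equation}
|\log\tau_{n-1}|+|w_{n-1}|\le Cz\,,\quad
|f_n|\le\frac{Cz}{n}\,,\quad
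|\log\tau_{n-1}-\Tr F_{n-1}|\le Cz^2\,.
\label{small}
\end{equation}
The last bound also holds for the $u$ derivative.

By Eq.~(\ref{stirling}) and dominated convergence, the two limits stated above Eq.~(\ref{pointwise}) hold in the norm $\|\cdot\|$. The functional $w=\partial_u\tau/\tau$ is continuously differentiable near $\sigma_\infty e^{2sx}$, because $\tau_\infty(x)>0$. This proves Eq.~(\ref{pointwise}).

\medskip\noindent$\bullet$ A bound at all radii. Split $V_\ell=V_<+V_>$ into its parts to the left and right of $u$. By the first trace formula, each part satisfies $\int V_\lessgtr\ge-4\sum_i\kappa_i$, where $-\kappa_1^2<-\kappa_2^2<\dots$ are its eigenvalues.

With a Dirichlet condition at $u$, the min-max principle puts the negative eigenvalues of each part above those of $V_\ell$. Removing this condition is a perturbation of rank one, so interlacing gives $\sum_i\kappa_i\le\kappa_1+\sum_jk_j$. The Sobolev inequality gives $\kappa_1^3\le C\int V_\ell^2=CI$. Both partial integrals are thus bounded below, and their sum is fixed by Eq.~(\ref{tr1}). Together with Eq.~(\ref{small}), this yields
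\begin{equation}
w_\ell(u)\lesssim1\,,\qquad\log\tau_\ell(u)\lesssim1+\max(u,0)\,.
\label{global}
\end{equation}
The first bound justifies averaging the limit in Eq.~(\ref{rate}). The upper bound on $G$ in the text gives $G\lesssim1+u$ for $u\ge0$, which justifies averaging Eq.~(\ref{Glimit}).

\medskip\noindent$\bullet$ Large $\ell$. In $\Tr F_\ell=\int\frac{ds}{2\pi i}\,\sigma_\ell e^{2su}/(2s)$ we move the contour to $\re s=3/2$. For $\ell\ge1$, Eq.~(\ref{stirling}) holds there with $c$ replaced by $3/2$. The pole at $s=1$ gives
\begin{equation}
\log\tau_\ell+\frac{\mu^2(\frac14+\beta^2)\,e^{2u}}{2\ell(\ell+1)}\lesssim\ell^{-3}
\end{equation}
for $u$ in a bounded interval, and likewise for the $u$ derivative. When $z\le1$, we have used Eq.~(\ref{small}) and $4c>3$. When $z>1$, we have $\ell\lesssim1$ and the bound follows from Eq.~(\ref{global}). Averaging over $\beta$ proves Eq.~(\ref{UV}).

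\medskip\noindent$\bullet$ The continuum limit. For a finite set of test functions, the ratio in Eq.~(\ref{diff}) is $\det(1+\Pi F_\ell\Pi)$, where $\Pi$ projects onto the span of the corresponding functions $\eta$. As $\Pi\to1$ strongly, $\Pi F_\ell\Pi\to F_\ell$ in the trace norm $\|\cdot\|_1$, so the determinant tends to $\tau_\ell$. By the min-max principle,
\begin{equation}
\log\tau_\ell-\|F_\ell\|_1\le\log\det(1+\Pi F_\ell\Pi)\le\|F_\ell\|_1\,.
\end{equation}
At fixed $u$, both bounds grow at most as a power of $\beta$. This completes the derivation of Eq.~(\ref{exact}).

\end{document}
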